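\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\AffCone}{AffCone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\def\PP{{\mathbb P}}
\def\A{{\mathbb A}}
\def\G{{\mathbb G}}
\def\K{{\mathbb K}}
\def\OO{{\mathcal O}}
\def\E{{\mathcal E}}
\def\m{{\mathfrak m}}

\begin{document}

\title{Flexibility of affine cones over linear sections of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that affine cones over all smooth linear sections of sufficiently small codimension in a flag variety are flexible. The bound on the codimension is read off the Dynkin diagram.
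\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\K$ is an algebraically closed field of characteristic zero. A smooth point $p$ of an affine variety $X$ is \emph{flexible} if the velocity vectors at $p$ of all $\G_a$-actions on $X$ span $T_pX$. The variety is \emph{flexible} if each of its smooth points is. We identify $\G_a$-actions with locally nilpotent derivations of $\K[X]$ and write $\SAut X$ for the group they generate. Flexibility is the infinitesimal form of a very strong homogeneity.

\begin{theorem}[{\cite[Section 1 and Theorem 2.2]{AFKKZ}}]\label{afkkz}
If an irreducible affine variety $X$ of dimension $\ge2$ has a flexible point, then its flexible points form an open $\SAut X$-orbit. The action on this orbit is infinitely transitive, that is, $m$-transitive for every $m$.
\end{theorem}

A basic problem is to decide which Fano manifolds have flexible affine cones. Flag varieties do \cite{AKZ}. Perepechko \cite{Pe} treated del Pezzo surfaces of degree 5 and, for some polarizations, of degree 4. The remaining polarizations are due to Park and Won \cite{PW}. These surfaces are linear sections of the Grassmannian $\Gr(2,5)$ and intersections of two quadrics, respectively. The second series was extended to all dimensions in \cite{ST}. For non-homogeneous linear sections of flag varieties, the closest results known to us concern particular families of fourfolds: all Fano--Mukai fourfolds of genus 10 \cite{PZ}, and general ones of genus 7, 8 and 9 \cite{HT}.

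Here we treat flag varieties of every type and dimension. A chain of $k$ nodes in the marked Dynkin diagram defines a family of projective spaces $\PP^k$ covering $G/P$. Let $Y\subset G/P$ be a smooth subvariety cut out by $c$ equations which are linear on these spaces. We show that the affine cones over $Y$ are flexible whenever
\[ k\ge c(c+3), \]
with no genericity assumption on $Y$. If merely $c<k$, then the action is infinitely transitive outside a subset of codimension greater than $k-c$, see Theorem~\ref{main}. In particular, flexibility holds for every smooth hyperplane section of a generalized Grassmannian of a simple group of rank $\ge7$. For fixed $c$ it holds for every smooth linear section of codimension $c$ in all but finitely many non-Lagrangian generalized Grassmannians, see Corollary~\ref{cor}. For general sections of ordinary Grassmannians it holds in the whole range $c<k$, see Theorem~\ref{grass}.

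The main step is Theorem~\ref{system} on the solution variety of a system of linear equations with polynomial coefficients. Where the matrix of the system has maximal rank, we use the argument of Gromov and Winkelmann \cite{Wi}. The difficulty lies in the other points. They cannot be avoided by a choice of chart, since the lines through a point of $G/P$ need not span its tangent space. To move these points we bring the system to a normal form which is linear in some of the \emph{parameters}. This idea is related to the stable reduction of affine modifications to suspensions in \cite{KKT}, but we add no variables. The passage from charts to cones follows \cite{KPZ,Pe,MPS}.

\section{From affine charts to affine cones}
Let $Y$ be a smooth projective variety of positive dimension and $H$ a very ample divisor on it. Denote by $X=\AffCone_HY$ the cone over the corresponding embedding and by $\pi\colon X\setminus\{0\}\to Y$ the projection.

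\begin{definition}
An \emph{$H$-chart} is an affine open subset $U=Y\setminus\{\sigma=0\}$, where $0\ne\sigma\in H^0(Y,\OO(H))$.
\end{definition}

The next criterion is a variant of \cite[Theorem 5]{Pe} and of the covering criterion of \cite{MPS}.

\begin{theorem}\label{cone}
Let $Y^\circ\subset Y$ be an open subset whose complement is empty or has codimension $\ge2$. Suppose that every point of $Y^\circ$ is a flexible point of some $H$-chart. Then all points of $\pi^{-1}(Y^\circ)$ are flexible points of $X$. If $Y^\circ=Y$, then $X$ is flexible.
\end{theorem}
\begin{proof}
For an $H$-chart $U$ we have $\K[X][\sigma^{-1}]=\K[U][\sigma^{\pm1}]$. Extend a locally nilpotent derivation $\delta$ of $\K[U]$ by $\delta\sigma=0$. For large $l$ the derivation $\sigma^l\delta$ preserves $\K[X]$ and is locally nilpotent. Hence for $x\in\pi^{-1}(Y^\circ)$ the span $W_x\subset T_xX$ of the velocity vectors of all $\G_a$-actions maps onto $T_{\pi(x)}Y$.

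Suppose that $X$ has no flexible point. Then the spaces $W_x$ form a subbundle complementary to the fibers of $\pi$ and invariant under homotheties. This is an algebraic connection on $\OO(H)|_{Y^\circ}$. But $Y^\circ$ contains a smooth complete curve, and by the residue theorem a line bundle with a connection on such a curve has degree zero. This contradicts ampleness.

So the set $O$ of flexible points is non-empty. It is open and invariant under all automorphisms. Given $x\in\pi^{-1}(Y^\circ)$, take locally nilpotent derivations $\delta_1,\ldots,\delta_n$ whose values span $W_x$. The map
\[ \G_m\times\A^n\to X,\qquad(\lambda,t)\mapsto\lambda\cdot\exp(t_1\delta_1)\cdots\exp(t_n\delta_n)\,x \]
has surjective differential at $(1,0)$. Its image therefore meets $O$, and $x\in O$. Finally, the vertex is singular unless $X$ is an affine space.
\end{proof}

\section{Systems of linear equations}
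Let $M(z)$ be a $c\times k$ matrix and $b(z)$ a column of height $c$, both polynomial in $z\in\A^m$. Assume that $c\ge1$ and $e=k-c\ge1$. Put
\[ V=\{(z,x)\in\A^m\times\A^k\mid M(z)x+b(z)=0\},\qquad\Delta=\{z\in\A^m\mid\rk M(z)<c\}, \]
and let $V_\Delta$ be the preimage of $\Delta$ in $V$.

\begin{definition}
The system $Mx+b=0$ is \emph{regular} if its Jacobian matrix with respect to $(z,x)$ has rank $c$ at every solution, and the same holds for the system $Mx=0$ at every solution with $x\neq0$.
\end{definition}

\begin{theorem}\label{system}
For a regular system, $V$ is a smooth irreducible variety, and the following hold.
\begin{enumerate}
\item The subset $V_\Delta$ has codimension $\ge e+1$, and all points of $V\setminus V_\Delta$ are flexible points of $V$.
\item If $k\ge c(c+3)$, then $V$ is flexible.
\end{enumerate}
\end{theorem}

Part (1) is proved in Sections \ref{loci} and \ref{maxrank}, and part (2) in Sections \ref{slice}--\ref{action}.

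We use the following notation. A bar denotes closure in $\PP^m$. For a vector subspace $S\subset\A^m$ we write $\PP(S)=\overline S\setminus S$. We choose linear coordinates $z=(z',s)$ with $S=\{z'=0\}$, and let $(R,\m)$ be the localization of $\K[z']$ at the origin. We shall need three facts.
\begin{enumerate}
\item[(F1)] If $\Sigma\subset\A^m$ is closed and $\overline\Sigma\cap\PP(S)=\varnothing$, then the projection $z\mapsto z'$ is finite on $\Sigma$. If moreover $\Sigma\cap S=\varnothing$, then its image misses the origin, so the ideal of $\Sigma$ generates the unit ideal of $R[s]$.
\item[(F2)] Finitely generated projective $R[s]$-modules are free \cite{Li}.
\item[(F3)] An $R$-linear locally nilpotent derivation of $\K[V]\otimes_{\K[z']}R$ preserves $\K[V]$ after multiplication by a suitable $\varphi\in\K[z']$ with $\varphi(0)=1$. It remains locally nilpotent, and its values over $S$ do not change.
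\end{enumerate}

\subsection{Degeneracy loci}\label{loci}
Let $\Phi$ be one of the matrices $M$ and $(M\,|\,b)$. Regularity implies that for every $z$ and every non-zero $x\in\ker\Phi(z)$ the map
\begin{equation}\label{onto}
\K^m\to\coker\Phi(z),\qquad\xi\mapsto(\partial_\xi\Phi)(z)\,x
\end{equation}
is surjective. Fix a non-zero linear form $\eta$ on $\coker\Phi(z)$. Then the map
\begin{equation}\label{into}
\ker\Phi(z)\to(\K^m)^*,\qquad x\mapsto\bigl(\xi\mapsto\eta((\partial_\xi\Phi)(z)\,x)\bigr)
\end{equation}
is injective.

Let $z$ be a smooth point of the reduced locus $\Sigma$ where $\Phi$ has rank exactly $c-j$, with $j\ge1$. The kernels of $\Phi$ form a vector bundle on $\Sigma$. Differentiating $\Phi x=0$ for its local sections, we see that \eqref{onto} vanishes on $T_z\Sigma$. So \eqref{into} takes values in the conormal space, and $\codim\Sigma\ge\dim\ker\Phi(z)$.

For $\Phi=M$ this gives $\codim\Delta\ge e+1$. Suppose that $M(z)$ has rank $c-j<c$ and the fiber of $V$ over $z$ is non-empty. Then this fiber has dimension $e+j$, and $(M\,|\,b)(z)$ also has rank $c-j$. Such points $z$ form a set of codimension $\ge e+j+1$. Thus $\dim V_\Delta\le m-1$. By regularity $V$ is smooth of pure dimension $m+e$, and outside $V_\Delta$ it is an affine bundle over $\A^m\setminus\Delta$. Hence $V$ is irreducible and $\codim V_\Delta\ge e+1$.

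\subsection{Points of maximal rank}\label{maxrank}
Let $p\in V\setminus V_\Delta$. After a translation we may assume that $p$ lies over $z=0$. Since $M$ is surjective at the origin, every vector of $\ker M(0)$ is the value of some $u\in\K[z]^k$ with $Mu=0$. The actions $(z,x)\mapsto(z,x+tu(z))$ provide all tangent vectors to the fiber through $p$.

Let $S$ be a general line through the origin. As $\codim\Delta\ge2$, we have $\overline S\cap\overline\Delta=\varnothing$. By (F1) the matrix $M$ is surjective over $R[s]$, and by (F2) its kernel is free. So $\K[V]\otimes R$ is a polynomial ring over $R[s]$. Applying (F3) to $\partial/\partial s$, we get a $\G_a$-action whose velocity at $p$ projects to a non-zero vector of $S$. General lines span $\K^m$, hence $p$ is flexible. This proves part (1).

\subsection{Choice of a slice}\label{slice}
From now on $e\ge c^2+2c$. Let $p=(0,x_0)\in V_\Delta$, and put $C=\coker M(0)$ and $j=\dim C$. Then $1\le j\le c$ and $m\ge e+1$. By part (1) it suffices to move $p$ out of $V_\Delta$ by an automorphism.

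The maximal minors of $M$ define a morphism from $\A^m\setminus\Delta$ to a projective space $\PP^N$. Let $\Gamma\subset\PP^m\times\PP^N$ be the closure of its graph. We claim that a general vector subspace $S\subset\A^m$ of dimension $j+1$ has the following properties.
\begin{enumerate}
\item[(S1)] $\overline S\cap\overline\Delta=\{0\}$.
\item[(S2)] The map $\ker M(0)\to\Hom(S,C)$, $x\mapsto(\xi\mapsto(\partial_\xi M)(0)x)$, is surjective.
\item[(S3)] The Jacobian matrix of the system restricted to $S\times\A^k$ has rank $c$ at $p$.
\item[(S4)] The preimage $\Gamma_S$ of $\PP(S)$ in $\Gamma$ has dimension $\le j$.
\end{enumerate}
Indeed, the lines joining the origin to other points of $\overline\Delta$ sweep out a cone of codimension $\ge e\ge j+1$, which gives (S1). The map $\K^m\to C$, $\xi\mapsto(\partial_\xi M)(0)x_0+(\partial_\xi b)(0)$, is onto by regularity and stays onto on a general $S$, which gives (S3). The preimage in $\Gamma$ of the hyperplane at infinity has dimension $m-1$, and $\PP(S)$ is a general $j$-plane in this hyperplane, which gives (S4).

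Let $\xi_0,\ldots,\xi_j$ be a basis of $S$. Property (S2) fails only if $\sum_i\eta_i\circ(\partial_{\xi_i}M)(0)$ vanishes on $\ker M(0)$ for some non-zero tuple $(\eta_0,\ldots,\eta_j)\in(C^*)^{j+1}$. Since \eqref{into} is injective, for a fixed tuple this imposes $e+j$ independent linear conditions on $(\xi_0,\ldots,\xi_j)$. Up to a scalar the tuples depend on $j(j+1)-1<e+j$ parameters. So (S2) holds for a general $S$.

Fix such an $S$, with coordinates $s=(s_0,\ldots,s_j)$, and consider the module
\[ L=\coker\bigl(M\colon R[s]^k\to R[s]^c\bigr). \]
It is supported on $\Delta$, so it is finite over $R$ by (S1) and (F1). The $\K[s]$-module $L_0=L/\m L$ is supported at the origin by (S1). We have $L_0/(s)L_0=C$, and $(s)L_0/(s)^2L_0$ is the cokernel of the map in (S2), hence zero. By Nakayama's lemma $L_0=C$. Therefore $L$ is generated \emph{over $R$} by the images of $j$ basis vectors, say the last ones.

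Subtracting $R$-linear combinations of these from the other $c-j$ basis vectors, we may assume that the latter lie in $\im M$. This only replaces the equations by equivalent ones over $R$. Then
\begin{equation}\label{image}
\im M(0)=\K^{c-j}\oplus0.
\end{equation}
Multiplication by $s_i$ on $L$ is expressed in the chosen generators by a $j\times j$ matrix $A_i$ over $R$. Thus all columns of
\[ Q=\begin{pmatrix}I_{c-j}&0&\cdots&0\\0&s_0I_j-A_0&\cdots&s_jI_j-A_j\end{pmatrix} \]
lie in $\im M$. There are $q=c+j^2$ of them. By \eqref{image} the matrices $A_i$ vanish modulo $\m$.

\subsection{Unimodular lifting}
The columns of $Q$ can be lifted to a part of a basis.

\begin{lemma}\label{lift}
There is a $k\times q$ matrix $T$ over $R[s]$ such that $MT=Q$ and the maximal minors of $T$ generate the unit ideal.
\end{lemma}
\begin{proof}
Clearing denominators, we find $\varphi\in\K[z']$ with $\varphi(0)=1$ and a matrix $T_0$ over $\K[z]$ with $MT_0=\varphi Q$. Every set $I$ of $c+1$ columns of the original matrix $M$ gives, by Cramer's rule, a vector $u_I\in\K[z]^k$ with $Mu_I=0$. Its non-zero entries are maximal minors of $M$ up to sign. For $z\notin\Delta$ the vectors $u_I(z)$ span $\ker M(z)$.

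Fix a large integer $d$. Consider the vector space of $k\times q$ matrices $\Theta$ each of whose columns has the form $\sum_Ih_Iu_I$ with $h_I\in\K[z]$ of degree $\le d$. Put $T_1=T_0+\Theta$, so that $MT_1=\varphi Q$, and let
\[ \Sigma=\{z\in\A^m\mid\rk T_1(z)<q\}. \]
We show that $\overline\Sigma\cap\overline S=\varnothing$ for a general $\Theta$. By (F1) the matrix $T=T_1/\varphi$ is then as required.

\emph{The origin.} Suppose that $T_1(0)w=0$, where $w=(w',w_0,\ldots,w_j)\in\K^{c-j}\oplus(\K^j)^{j+1}$. On $S$ we have $MT_1w=(w',\sum s_iw_i)$. Evaluation at the origin gives $w'=0$. Differentiation at the origin gives $(0,w_i)\in\im M(0)$, so $w_i=0$ by \eqref{image}. Thus $0\notin\Sigma$.

\emph{The other points of $S$.} For $z\in S\setminus\{0\}$ the matrix $Q(z)$ is surjective, so $\dim\ker Q(z)=j^2$. The matrix $T_1(z)$ is injective if and only if its restriction $\ker Q(z)\to\ker M(z)$ is injective. Since $z\notin\Delta$, this restriction runs through all linear maps as $\Theta$ varies. So the condition $z\in\Sigma$ has codimension $e-j^2+1$ in the space of all $\Theta$. This exceeds $\dim S=j+1$. Hence $\Sigma\cap S=\varnothing$ for a general $\Theta$.

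\emph{Points at infinity.} Let $\gamma\in\Gamma_S$ lie over $a\in\PP(S)$. Choose a linear form $\ell(z)$ not vanishing at $a$, and a maximal minor $\mu$ whose homogeneous coordinate in $\PP^N$ does not vanish at $\gamma$. The functions $h_I/\ell^d$ and the vectors $u_I/\mu$ are regular on $\Gamma$ near $\gamma$. The $e$ vectors $u_I/\mu$ with $I$ containing the columns of $\mu$ are linearly independent at $\gamma$.

By (S1) we have $a\notin\overline\Delta$. So in a small affine neighborhood of $\gamma$ the function $1/\mu$ is regular outside the divisor $\{1/\ell=0\}$. For large $d$ the matrix $T_0/(\ell^d\mu)$ is therefore regular in this neighborhood and vanishes on this divisor. Finitely many such neighborhoods cover $\Gamma_S$, so one $d$ serves for all $\gamma$.

Consequently $T_1/(\ell^d\mu)$ is regular at $\gamma$. As $\Theta$ varies, its columns at $\gamma$ run independently through a subspace of dimension $\ge e$. Their linear dependence is a condition of codimension at least
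\[ e-q+1=e-c-j^2+1\ge c+1>j. \]
By (S4), for a general $\Theta$ they are independent at every $\gamma\in\Gamma_S$. If $\overline\Sigma$ contained a point $a\in\PP(S)$, then the closure of $\Sigma\setminus\Delta$ in $\Gamma$ would contain a point $\gamma$ over $a$, and the columns would be dependent at $\gamma$. So $\overline\Sigma\cap\PP(S)=\varnothing$.
\end{proof}

\subsection{Normal form and the action}\label{action}
By Lemma~\ref{lift} the cokernel of $T$ is projective, hence free by (F2). Complete the columns of $T$ to a basis of $R[s]^k$. In this basis $M=(Q\,|\,B)$.

Modulo $\im Q$, multiplication by $s_i$ on $0\oplus R[s]^j$ agrees with multiplication by $A_i$. Induction on the degree in $s$ gives
\[ R[s]^c=\im Q+(0\oplus R^j). \]
So, after column operations and a translation of the unknowns, we may assume that $b$ and the columns of $B$ lie in $0\oplus R^j$. The first $c-j$ equations now say that the first $c-j$ unknowns vanish. Group the other unknowns into columns $y_0,\ldots,y_j$ of height $j$ and a column $y'$. Then $\K[V]\otimes R$ is the quotient of $R[s,y_0,\ldots,y_j,y']$ by the $j$ equations
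\begin{equation}\label{normal}
s_0y_0+\dots+s_jy_j=A_0y_0+\dots+A_jy_j-By'-b,
\end{equation}
whose right-hand side does not involve $s$. Define an $R$-derivation by
\[ \delta y_i=0,\qquad\delta y'=0,\qquad\delta s_i=(-1)^i\det(y_0,\ldots,\widehat{y_i},\ldots,y_j). \]
It is locally nilpotent, and it annihilates both sides of \eqref{normal} by Cramer's rule. By (F3) it yields a $\G_a$-action on $V$.

The matrices $A_i$ and $B$ vanish modulo $\m$ by \eqref{image}. So does $b$, because \eqref{normal} holds at $p$. Hence over $S$ the equations \eqref{normal} read $\sum s_iy_i=0$. As $s(p)=0$, property (S3) says that the matrix $(y_0(p),\ldots,y_j(p))$ has rank $j$. Thus $(\delta s)(p)\ne0$, and the orbit of $p$ projects onto a line in $S$. By (S1) this orbit leaves $V_\Delta$. The proof of Theorem~\ref{system} is complete.

\section{Linear sections of flag varieties}
Let $F=G/P$ be a flag variety of a semisimple group $G$, with base point $o$. We call a simple root \emph{marked} if it is not a root of the Levi subgroup of $P$. Fix simple roots $\alpha_1,\ldots,\alpha_k$ which form, in this order, a subdiagram of type $A_k$, and of which $\alpha_1$ is the only marked one. The orbit of $o$ under the corresponding subgroup of type $A_k$ is a projective space $\Lambda\cong\PP^k$.

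\begin{definition}
A vector bundle $\E$ of rank $c$ on $F$ is \emph{linear} if $\E|_{g\Lambda}\cong\OO(1)^{\oplus c}$ for all $g\in G$. A \emph{smooth linear section of codimension $c$} is the zero locus of a section of such a bundle which is transversal to the zero section.
\end{definition}

For example, if $P$ is maximal, that is, if $F$ is a \emph{generalized Grassmannian}, then a transversal intersection of $F$ with $c$ hyperplanes in its minimal embedding is a smooth linear section. So is a smooth complete intersection of divisors of bidegrees $(d_i,1)$ in $\PP^m\times\PP^k$.

\begin{theorem}\label{main}
Let $Y\subset F$ be a smooth linear section of codimension $c<k$. Let $H$ be the restriction to $Y$ of an ample divisor on $F$, and let $X=\AffCone_HY$.
\begin{enumerate}
\item The group $\SAut X$ acts infinitely transitively on an open subset of $X$ whose complement has codimension at least $k-c+1$.
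\item If $k\ge c(c+3)$, then $X$ is flexible.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{charts} and \ref{polar}.

\subsection{Charts}\label{charts}
Let $N^-$ be the unipotent radical of the parabolic subgroup opposite to $P$, and let $\Omega=N^-o\cong N^-$ be the big cell. The root subgroups of the roots $-(\alpha_1+\dots+\alpha_i)$, $1\le i\le k$, generate a subgroup $A\cong\G_a^k$ of $N^-$. Its orbit $Ao$ is the complement of a hyperplane $\Lambda_\infty\subset\Lambda$. Let $Z\cong\A^m$ be the product, in some fixed order, of the other root subgroups of $N^-$. Multiplication $Z\times A\to N^-$ is an isomorphism of varieties. So for $g\in G$ the morphism
\[ \psi_g\colon Z\times\Lambda\to F,\qquad(z,v)\mapsto gzv, \]
maps $Z\times(\Lambda\setminus\Lambda_\infty)$ isomorphically onto $g\Omega$.

The bundle $\psi_g^*\E\otimes\OO_\Lambda(-1)$ is trivial on each $\{z\}\times\Lambda$. It is therefore pulled back from $Z$, and is trivial by the Quillen--Suslin theorem. Hence $\psi_g^{-1}(Y)$ is given by $c$ linear forms on $\Lambda$ with coefficients in $\K[Z]$. In other words,
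\[ U_g=Y\cap g\Omega\cong\{(z,x)\in\A^m\times\A^k\mid M(z)x+b(z)=0\}, \]
and the equations $M(z)x=0$ define the preimage of $Y$ in $Z\times\Lambda_\infty$.

The system $Mx+b=0$ has Jacobian rank $c$ at each solution, because the section defining $Y$ is transversal to the zero section. By Kleiman's theorem \cite{Kl}, in characteristic zero a general translate of a morphism from a smooth variety to a homogeneous space is transversal to a given smooth subvariety. Apply it to the restriction of $\psi_1$ to $Z\times\Lambda_\infty$. We obtain a dense open subset $G^\circ\subset G$ such that the system is regular for all $g\in G^\circ$.

For any $y\in Y$ the set $\{g\mid y\in g\Omega\}$ is dense and open. So any two points of $Y$ lie in a common $U_g$ with $g\in G^\circ$. By Theorem~\ref{system} these sets are irreducible, hence so is $Y$.

\subsection{Polarity}\label{polar}
Every ample line bundle on $F$ is very ample and has a section whose zero set is exactly $F\setminus\Omega$, namely its $N^-$-invariant section. The translates of this section show that each $U_g$ is an $H$-chart.

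Let $Y^\circ$ be the union, over $g\in G^\circ$, of the open sets of flexible points of $U_g$. By Theorem~\ref{system} the complement of $Y^\circ$ is empty or has codimension $\ge k-c+1\ge2$, and it is empty if $k\ge c(c+3)$. The vertex of $X$ has codimension $\dim Y+1\ge k-c+1$. Now Theorem~\ref{main} follows from Theorems~\ref{cone} and~\ref{afkkz}.

\section{Sections of Grassmannians}
In this section $F$ is a generalized Grassmannian in its minimal embedding, and $Y$ is a transversal intersection of $F$ with $c\ge1$ hyperplanes. We first treat two series directly. Polarizations are restricted from $F$.

\begin{theorem}\label{grass}
The affine cones over $Y$ are flexible in the following cases:
\begin{enumerate}
\item $F=\Gr(r,r+k)$, $c<k$, and the hyperplanes are general;
\item $F$ is the Lagrangian Grassmannian of $\K^{2n}$ with $n\ge2$, and $c=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
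(1) Let $y\in F$ be the subspace $E\subset\K^{r+k}$, with quotient $E'$. Then $T_yF=E^*\otimes E'$. The translates of $\Lambda\cong\PP^k$ through $y$ have tangent spaces $a\otimes E'$, where $0\neq a\in E^*$. Call a $c$-tuple of covectors at $y$ \emph{degenerate} if it is linearly dependent on every $a\otimes E'$. Degenerate tuples form a closed cone.

Choose bases $v_0,\ldots,v_{r-1}$ of $E$ and $w_0,\ldots,w_{k-1}$ of $E'^*$. Identify $T_y^*F$ with the polynomials in $t$ of degree $<rk$ by $v_i\otimes w_l\mapsto t^{ki+l}$. For $a=(1,\tau,\ldots,\tau^{r-1})$, restriction to $a\otimes E'$ is reduction modulo $t^k-\tau$. A non-zero polynomial $h$ of degree $\le rk-c$ is coprime to $t^k-\tau$ for a general $\tau$. Hence the tuple $(h,th,\ldots,t^{c-1}h)$ is not degenerate. So the degenerate cone meets a vector subspace of dimension $rk-c+1$ only at zero, and has codimension at least $rk-c+1$.

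The $1$-jets of linear forms at $y$ are arbitrary. Therefore the condition that $c$ forms vanish at $y$ and have a degenerate tuple of differentials has codimension $\ge rk+1>\dim F$. It follows that a general $Y$ is transversal at each of its points $y$ to some translate of $\Lambda$ through $y$. This translate can be written as $g\Lambda$ with $go=y$.

So the open set of those $g$ for which $y\in U_g$ and the matrix $M$ has rank $c$ at $y$ is non-empty. It meets $G^\circ$. By Theorem~\ref{system}(1) the point $y$ is flexible in an $H$-chart, and Theorem~\ref{cone} applies.

(2) A big cell centered at $y\in Y$ is the space $S^2\K^n$ of symmetric matrices $(x_{il})$. In it $Y$ is given by a linear combination $f$ of minors. The differential of $f$ at $y=0$ is a non-zero symmetric bilinear form $\beta$ on $\K^n$.

Take any $v\in\K^n$ with $\beta(v,v)\ne0$ as the first basis vector. Then $f=ax_{11}+h$, where $h$ does not involve $x_{11}$, the polynomial $a$ does not involve the first row and column, and $a(0)\neq0$. The derivations
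\[ a\,\frac{\partial}{\partial x_{1i}}-\frac{\partial h}{\partial x_{1i}}\,\frac{\partial}{\partial x_{11}},\qquad i=2,\ldots,n, \]
are triangular and annihilate $f$. Their values at $y$ span $\{v\cdot w\mid\beta(v,w)=0\}$.

Suppose that a symmetric form $\beta'$ annihilates these spaces for all such $v$. Then $\beta'(v,\cdot)=\lambda(v)\beta(v,\cdot)$. By symmetry $\lambda(v)=\lambda(v')$ whenever $\beta(v,v')\ne0$, so $\beta'$ is a multiple of $\beta$. Hence these spaces span $T_yY$, and we conclude by Theorem~\ref{cone}.
\end{proof}

\begin{corollary}\label{cor}
Let $F$ be a generalized Grassmannian of a simple group $G$ of rank $n$, and let $Y$ be any transversal intersection of $F$ with $c\ge1$ hyperplanes. Suppose that
\begin{enumerate}
\item either $c=1$ and $n\ge7$,
\item or $G$ is classical, $F$ is not a Lagrangian Grassmannian, and $n\ge2c(c+3)$.
\end{enumerate}
Then $\AffCone_HY$ is flexible for every very ample divisor $H$ on $Y$.
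\end{corollary}
\begin{proof}
Let $i$ be the marked node in Bourbaki's numbering. In type $A_n$ we can take $k=\max(i,n+1-i)$. In types $B_n$ and $C_n$ with $i<n$, and in type $D_n$ with $i\le n-2$, we can take $k=\max(i,n-i)$. For the spinor nodes of $D_n$ we can take $k=n-1$. The node $i=n$ of $B_n$ gives the spinor variety of $D_{n+1}$. So $k\ge n/2$ in all classical non-Lagrangian cases. In types $E_7$ and $E_8$ every node starts a chain with $k\ge4$.

Thus Theorem~\ref{main}(2) applies, except to hyperplane sections of Lagrangian Grassmannians, which are covered by Theorem~\ref{grass}(2). In all cases $\dim Y\ge3$. By the Lefschetz theorem every ample class on $Y$ is then restricted from $F$.
\end{proof}

These results fall short of a classification. For $c<k<c(c+3)$ we have an open orbit with a small complement, but we do not know whether every smooth section has a flexible cone. Apart from Theorem~\ref{grass}(2) we say nothing about $c\ge k$, the range containing the quintic del Pezzo surface. Moreover, all varieties treated here are rational. So we make no progress on the conjecture of \cite{BKK} that every unirational variety is stably birational to a flexible one.

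\end{document}
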